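# A short proof of the stable immersion theorem for one-cusped orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $b$ be the boundary element of an oriented hyperbolic 2-orbifold with one cusp, and let $w\notin\langle b\rangle$ be rationally null-homologous. We prove that the geodesic of $wb^n$ virtually bounds an immersed surface for all large $n$. One cut-and-paste argument gives both of Walker's stability theorems. It also removes the two restrictions in his theorem for disks: the congruence condition on $n$ and the need for three cone points.

## 1. Introduction

Let $\Sigma=\Gamma\backslash\mathbb H^2$ be an oriented hyperbolic orbifold of finite area with exactly one cusp. Let $g$ be its genus and $o_1,\dots,o_r\ge2$ the orders of its cone points. Let $b\in\Gamma$ represent the loop around the cusp, oriented as the boundary of the compact part of $\Sigma$.

A hyperbolic element of $\Gamma$, with oriented closed geodesic $\gamma$, *virtually bounds an immersed surface* if there are a compact oriented surface $S$ and an orientation-preserving immersion $S\to\Sigma$ that restricts to an orientation-preserving covering $\partial S\to\gamma$. Here an immersion is a map that lifts to an immersion $\widetilde S\to\mathbb H^2$.

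### Previous results

Motivated by stable commutator length, Calegari [C, Conjecture 3.16] conjectured that if $\Sigma$ is a once-punctured torus and $w\in[\Gamma,\Gamma]$, then $wb^n$ virtually bounds an immersed surface for all large $n$. Calegari and Louwsma [CL] proved the analogous statement for the $(2,p,\infty)$ orbifolds. They suggested that it should hold for all $(p,q,\infty)$ orbifolds, and even for all disk orbifolds.

The strongest results I know are Walker's [W, Theorems 4.1 and 4.8]. For hyperbolic $w$ he proved the following.

* If $g=0$ and $r\ge3$, there is an $N$ such that $wb^{N+n\delta}$ virtually bounds an immersed surface for all $n\geq 0$, where $\delta=\gcd(o_1-1,\dots,o_r-1)$.
* If $g\ge1$ and some power of $w$ is null-homologous, then $wb^n$ virtually bounds an immersed surface for all large $n$. This settled Calegari's conjecture.

I know of no other proof of these two theorems.

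### The result

**Theorem.** *Let $w\in\Gamma\setminus\langle b\rangle$ have finite order in $H_1(\Gamma;\mathbb Z)$. Then for all sufficiently large $n$, the element $wb^n$ is hyperbolic and virtually bounds an immersed surface.*

A hyperbolic element is not a power of $b$, and $H_1(\Gamma;\mathbb Z)$ is finite when $g=0$. So the Theorem contains both of Walker's theorems. For disks it is stronger: it replaces $\delta$ by $1$ and includes all $(p,q,\infty)$ orbifolds, confirming the suggestion in [CL]. The homological hypothesis is necessary, because $b$ has finite order in homology.

### What is new in the proof

The main difficulty is to obtain *every* large exponent. The new idea is Step 4 below. We take any finite cover whose boundary circles all have degree $k$, cut it along a perfect matching of arcs, and splice it in. This adds exactly $k$ to the exponent on every boundary circle.

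This one operation replaces Walker's covering trick, his number-theoretic lemma, his modules $A_{i,k}$ and $B$, and his separate double-cover argument for parity. It works in the same way for disks and in positive genus. Moreover, we only cut and reglue covering spaces, so our surface is immersed from the start. We need no fatgraphs, no combinatorial immersion criterion and no pleated surfaces.

Some ideas are borrowed. Steps 1 and 3 are covering-space versions of the first step of Walker's construction and of his modules $A_i$. Building an orbifold first and passing to a surface cover at the end is as in [CL]. No result of [C], [CL] or [W] is used. Besides basic facts about surfaces and their covers, we use only König's theorem [K], a special case of Hall's marriage theorem:

> A finite $k$-regular bipartite multigraph with $k\ge1$ has a perfect matching.

## 2. Two standard lemmas

Let $M$ be the compact orbifold obtained from $\Sigma$ by removing an open cusp neighbourhood. Choose a base point $*\in\partial M$, and identify $\Gamma$ with $\pi_1(M,*)$ so that $b$ is the loop $\partial M$. Then
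$$\Gamma=\langle x_1,y_1,\dots,x_g,y_g,c_1,\dots,c_r\mid c_j^{o_j}=1\rangle,\qquad b=[x_1,y_1]\cdots[x_g,y_g]\,c_1\cdots c_r,$$
and
$$\chi(M)=1-2g-\sum_j\Bigl(1-\frac1{o_j}\Bigr)<0. \tag{1}$$
Coverings and Euler characteristics are meant in the orbifold sense.

**Lemma 1.** *For every $k\ge2$ there is a finite connected cover $M_k\to M$ in which every boundary circle covers $\partial M$ with degree $k$.*

*Proof.* It suffices to map $\Gamma$ to a finite group so that the image of $b$ has order $k$. We then take the cover corresponding to the kernel. Generators not mentioned below are sent to the identity.

If $g\ge1$, use the symmetry group of a regular $2k$-gon. Send $x_1$ to a rotation $\rho$ of order $2k$ and $y_1$ to a reflection. Then $b\mapsto\rho^2$.

If $g=0$, then $r\ge2$ by (1), and we use a classical construction (see [M, Theorem 1.64]). Choose a finite field $\mathbb F$ containing elements $\lambda,\mu,\nu$ of multiplicative orders $2o_1,2o_2,2k$. Map $\Gamma$ to $\mathrm{PSL}_2(\mathbb F)$ by
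$$c_1\mapsto\begin{pmatrix}\lambda&1\\0&\lambda^{-1}\end{pmatrix},\qquad c_2\mapsto\begin{pmatrix}\mu&0\\t&\mu^{-1}\end{pmatrix}.$$
Here $t$ is chosen so that the trace $\lambda\mu+(\lambda\mu)^{-1}+t$ of the product equals $\nu+\nu^{-1}$. The two matrices and their product are diagonalizable, with eigenvalues $\lambda^{\pm1}$, $\mu^{\pm1}$ and $\nu^{\pm1}$. So their orders in $\mathrm{PSL}_2(\mathbb F)$ are $o_1$, $o_2$ and $k$. ∎

**Lemma 2.** *Let $h\in\Gamma$ be hyperbolic. Suppose that some cover of $\Sigma$ contains a compact connected 2-dimensional suborbifold $Y$ with $\chi(Y)<0$, each of whose oriented boundary circles represents the conjugacy class of $h$. Then $h$ virtually bounds an immersed surface.*

*Proof.* Every torsion element of the free product $\Gamma$ is conjugate to a power of some $c_j$. So the kernel $\Gamma_0$ of the projection $\Gamma\to\prod_j\mathbb Z/o_j$ is torsion-free. Pull back the corresponding finite cover, and let $S$ be a component of the preimage of $Y$.

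Then $S$ is a compact subsurface of a complete hyperbolic surface covering $\Sigma$, and $\chi(S)<0$. Its boundary circles represent positive powers of $h$. In particular they are essential, so $\pi_1S$ maps isomorphically onto a subgroup $H\le\Gamma$.

Lift $S$ to $H\backslash\mathbb H^2$. There it carries the whole fundamental group, so its complement consists of one annulus for each boundary circle. These ends are funnels, because $h$ is hyperbolic. As $\chi(S)<0$, cutting off the funnels along their closed geodesics leaves a compact surface isotopic to $S$, namely the convex core. Its projection to $\Sigma$ is the required immersion. ∎

## 3. Proof of the Theorem

Conjugate $\Gamma$ so that $b=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ with $s\neq0$. The stabilizer of $\infty$ in $\Gamma$ is $\langle b\rangle$, so the lower left entry $c$ of $w$ is nonzero. Since $\operatorname{tr}(wb^n)=\operatorname{tr}w+ncs$, the element $wb^n$ is hyperbolic for all large $n$.

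It therefore suffices to find an integer $m$ and, for every $k\ge2$, an orbifold $Y$ as in Lemma 2 whose boundary circles represent $wb^{m+k}$.

### Cutting and gluing

View $M$ as a disk with $2g$ bands attached and with $r$ cone points. Choose the following disjoint properly embedded *cutting arcs*, avoiding $*$ and the cone points:

* $2g$ *handle arcs*, one across each band;
* $r$ *cone arcs*, which cut off $r$ disjoint disks containing one cone point each.

The lifts of the cutting arcs divide the universal cover $\widetilde M$ into compact disks, called *tiles*. Each lifted arc separates $\widetilde M$. So the tiles are arranged as a tree, and any finite connected union of tiles is a disk.

If we cut a cover of $M$ along some lifts of cutting arcs, each cut creates two *sides*. The rest of the boundary lies over $\partial M$, and we call its arcs *segments*. Sides and segments carry the boundary orientation, so segments always run positively around $\partial M$. We measure the length $|A|$ of a segment $A$ by giving $\partial M$ length $1$. The *type* of a side is the oriented cutting arc to which it projects. We write $\bar\alpha$ for the reverse of $\alpha$.

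Sides of types $\alpha$ and $\bar\alpha$ can be glued by identifying points with the same image in $M$. This joins a copy of the left half of a neighbourhood of $\alpha$ to a copy of the right half. Hence:

> **(∗)** Cut some covers of $M$ along lifts of cutting arcs, keep any collection of the components, and glue all their sides in pairs of opposite types. The result is a cover of $M$.

A tile has $4g+r$ sides, or $o_j$ sides if it contains a lift of the $j$-th cone point. By (1), every tile has at least two sides, and some tile has at least three.

### Step 1. A disk along $w$

Lift $w$ to a path in $\widetilde M$, and choose a finite connected union $U$ of tiles containing its endpoints. These endpoints lie on different components of $\partial\widetilde M$, because $w\notin\langle b\rangle$. Join the initial point to the terminal point by a properly embedded arc $\tau$ in the disk $U$, avoiding the lifts of cone points. Then $\tau$ projects to a loop representing $w$.

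Let $D$ be the part of $U$ to the left of $\tau$. It is a disk. Its boundary is $\tau$ followed by an alternating sequence of segments and sides, with at least one side.

For any such $D$ we have:

> **(∗∗)** For each handle arc $\alpha$, the disk $D$ has equally many sides of types $\alpha$ and $\bar\alpha$.

To see this, forget the cone points and collapse $\partial M$ to a point. This gives a closed surface with first homology $\mathbb Z^{2g}$, and the handle arcs form a basis of this group. Segments and cone arcs represent $0$. So does $\tau$, because $w$ has finite order in homology. Since $\partial D$ also represents $0$, (∗∗) follows.

### Step 2. Reserve two opposite sides

We claim that $U$ can be enlarged so that $D$ has two sides of opposite types.

A type is determined by its initial point on the single circle $\partial M$, so the types are arranged in one cycle. If we add the tile behind a side of $D$, that side is replaced by one or more new sides. The first of them has the next type in the cycle. By repeating this, we can produce from any given side a side of any prescribed type, without touching the other sides.

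Use this first to reach and add a tile with at least three sides. Now $D$ has at least two sides. From these two, produce sides $e$ and $e'$ of opposite types $\alpha$ and $\bar\alpha$. Name them so that $\tau,e,e'$ occur in this order around $\partial D$.

### Step 3. Cap the other sides

Cutting $M$ along a single cutting arc $\beta$ splits its boundary into two circles. Each consists of one side and one segment, and the two sides have types $\beta$ and $\bar\beta$. Gluing the side of such a circle to a side of $D$ simply replaces that side of $D$ by a segment.

We use this to remove all sides of $D$ except $e$ and $e'$.

* By (∗∗), the remaining sides over a handle arc $\beta$ can be grouped into pairs of opposite types. To each pair, glue one copy of $M$ cut along $\beta$.
* A cone arc $\beta$ cuts $M$ into two components, with one side each. To each remaining side over $\beta$, glue a copy of the component whose side has the opposite type.

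The result is a compact connected orbifold $X$ with a single boundary circle
$$\partial X=\tau\,A\,e\,B\,e'\,C,$$
where $A,B,C$ are segments. Put $m=|A|+|B|+|C|$.

### Step 4. Splice in a finite cover

Fix $k\ge2$, and let $K_1,\dots,K_d$ be the boundary circles of the cover $M_k$ from Lemma 1. Exactly $k$ lifts of $\alpha$ start on each circle, and exactly $k$ end on it. Form a bipartite multigraph on two copies of $\{1,\dots,d\}$, with an edge from $i$ to $j$ for each lift running from $K_i$ to $K_j$. This graph is $k$-regular.

By König's theorem there are lifts $a_1,\dots,a_d$ of $\alpha$ such that **exactly one starts and exactly one ends on each boundary circle**. They are disjoint, being distinct lifts of an embedded arc.

Number them so that $a_i$ starts on $K_i$, and let $a_{\sigma(i)}$ be the one that ends on $K_i$. Thus $\sigma$ is a permutation. These two endpoints divide $K_i$ into two segments:

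* $F_i$, from the start of $a_i$ to the end of $a_{\sigma(i)}$;
* $G_i$, from the end of $a_{\sigma(i)}$ back to the start of $a_i$.

Their lengths may depend on $i$, but $|F_i|+|G_i|=k$.

Cut $M_k$ along $a_1,\dots,a_d$, and take copies $X_1,\dots,X_d$ of $X$. Glue the sides $e_i,e_i'$ of $X_i$ to the two sides created by $a_i$, each to the one of opposite type. Call the resulting compact orbifold $Y$.

In $Y$, the segment $F_i$ runs from the start of $e_i$ to the end of $e_{\sigma(i)}$. The segment $G_i$ runs from the start of $e'_{\sigma(i)}$ to the end of $e'_i$. Hence the boundary circles of $Y$ are exactly
$$\tau_i\;A_i\;F_i\;B_{\sigma(i)}\;G_i\;C_i,\qquad i=1,\dots,d. \tag{2}$$
After $\tau_i$, this circle projects to a loop at $*$ that runs positively around $\partial M$ with total length
$$|A|+|B|+|C|+|F_i|+|G_i|=m+k.$$
So $m$ is an integer, and **every boundary circle of $Y$ represents $wb^{m+k}$**.

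We check the remaining hypotheses of Lemma 2.

*$Y$ is connected.* The cover $M_k$ is connected, and each cut is bridged by the connected orbifold $X_i$.

*$\chi(Y)<0$.* We made $d$ cuts and $2d$ gluings along arcs. Also $\chi(X)\le1$, since $X$ is connected with nonempty boundary. Therefore
$$\chi(Y)=\chi(M_k)+d\,\chi(X)+d-2d\le\chi(M_k)<0.$$

*$Y$ lies in a cover of $\Sigma$.* Let $R$ be the whole part of $\widetilde M$ to the right of $\tau$. Then $D\cup R$ is a component of $\widetilde M$ cut along the sides of $D$. By (∗), attaching a copy of $R$ to $Y$ along each $\tau_i$ gives a cover of $M$. This extends over the cusp neighbourhood to a cover of $\Sigma$.

Since $m$ does not depend on $k$, Lemma 2 proves the Theorem. ∎

## 4. Complements

These remarks are not needed for the Theorem. They recover two further observations made in [W].

**Geodesic boundary.** The Theorem also holds if $\Sigma$ has one geodesic boundary circle in place of the cusp. The same group has a cusped realization, so $wb^n$ has infinite order for large $n$. It is then hyperbolic, since there are now no parabolics. Steps 1–4 are topological and do not change. In Lemma 2, attach a funnel to $\Sigma$; the convex core of $H\backslash\mathbb H^2$ still projects into $\Sigma$.

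**Degree of the boundary.** The covering $\partial S\to\gamma$ that we construct has degree at most $d\,[\Gamma:\Gamma_0]$. If $g\ge1$, we may take $M_k$ to be the $2k$-sheeted cover given by the action on the vertices of the $2k$-gon, for which $d=2$. In particular, when there are no cone points, two copies of $\gamma$ bound an immersed surface.

In any genus, a bound independent of $w$ and $n$ can be obtained by using only $M_2$. Iterating Step 2 gives disks $D_1\subset D_2\subset\cdots$, each obtained from the last by adding a bounded number of tiles. The disk $D_j$ has $j$ pairs of opposite sides in the order $e^{(1)},e'^{(1)},\dots,e^{(j)},e'^{(j)}$, followed by a spare side from which we continue.

Let $n_j$ be the exponent obtained by capping all sides of $D_j$ as in Step 3. Capping an opposite pair contributes length $1$, so $n_j\ge j$. The differences $n_{j+1}-n_j$ are bounded. By (2), splicing in $M_2$ at a pair contributes length $2$ instead, and changes only the stretch of boundary from one side of that pair to the other. Splicing at $i$ of the pairs and capping the rest therefore gives the exponent $n_j+i$, for any $1\le i\le j$. These values include all large integers.
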